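\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm, amsfonts, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Non-D-finiteness of the singular walks via the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melczer and Mishna, extending work of Mishna and Rechnitzer, showed that none of the five singular lattice path models in the quarter plane has a D-finite length generating function. We give a short proof that covers the five models together, locates no pole, and needs no computer algebra. The difference of two branches of the generating function is a two-sided series which, near a root of unity, is a Riemann sum for a constant integral. The error bound for the trapezoidal rule then produces a natural boundary.
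\end{abstract}

\maketitle

\section{Introduction}
A power series is \emph{D-finite} if it is annihilated by a non-zero linear differential operator with polynomial coefficients. Walks in the quarter plane are a standard testing ground for this property. Among the 79 small step models classified by Bousquet-M\'elou and Mishna~\cite{BoMi10}, five have all their steps in the half plane $i+j\geq0$, and these are called \emph{singular}. Mishna and Rechnitzer~\cite{MiRe09} proved that the series counting walks by length is not D-finite for two of them, and Melczer and Mishna~\cite{MeMi14} proved it for all five.

Both papers use the iterated kernel method~\cite{BoPe03,JaPrRe08} to write the series as an infinite sum of algebraic functions, and then look for infinitely many poles. Most of the effort goes into showing that the summands have poles and that these survive the summation. In~\cite{MeMi14}, the three symmetric models require families of polynomials vanishing at the poles, the Beraha--Kahane--Weiss theorem, and a model by model study of roots on the unit circle and of common roots. The two asymmetric models require a second argument, supported by Gr\"obner basis computations. Later work based on difference Galois theory~\cite{DHRS20,DrHa19,BoDiRa25} proves differential transcendence of series that also record the endpoint. This does not pass to the length generating function, as Bostan, Di Vizio and Raschel~\cite{BoDiRa25} point out for their techniques, and we know of no earlier proof for that function other than those of~\cite{MiRe09,MeMi14}.

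The present proof removes the study of poles altogether. Continuing the generating function once around a square root branch point changes it by a multiple of a two-sided series~$H$. We show that each point of a dense subset of an interval can be approached along a curve on which $H$ tends to $0$ or to $\infty$. A non-zero D-finite function cannot behave in this way. The argument uses only analytic continuation, the trapezoidal rule, and the existence theorem for linear differential equations.

Several ingredients are borrowed. The telescoping sum, the linear recurrence for the reciprocals of the iterates, and the substitution $t=q/(1+q^2)$ come from~\cite{MiRe09,MeMi14}; we derive them again in a form common to all the models. Our closed form is a version of the parametrization of the kernel curve in~\cite[Chapter~6]{FaIaMa99} and~\cite{DHRS20}. Conjugate roots of the kernel are already used to find singularities in~\cite{BoPe03}. Two-sided sums like $H$ appear as discrete harmonic functions in the work of Hoang, Raschel and Tarrago~\cite{HoRaTa22}. Comparing a $q$-series with an integral near a root of unity is a classical device; see~\cite{Zagi06} for the underlying Euler--Maclaurin method. What appears to be new is the use of $H$ as a difference of branches, combined with the zero-or-infinity alternative of Lemma~\ref{lem:trap}.

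\subsection{The five singular models}
Each singular step set $\mS$ contains ${\sf NW}=(-1,1)$ and ${\sf SE}=(1,-1)$. Let $a,b,c\in\{0,1\}$ indicate whether it also contains ${\sf E}=(1,0)$, ${\sf N}=(0,1)$ and ${\sf NE}=(1,1)$, respectively, so that $|\mS|=2+a+b+c$. With the names used in~\cite{MeMi14}, the models are:
\[
\begin{array}{c|ccccc}
\mS & \mA & \mB & \mC & \mD & \mE\\ \hline
(a,b,c) & (0,0,1) & (1,1,0) & (1,1,1) & (0,1,0) & (0,1,1)
\end{array}
\]
Let $S_n$ count the walks with $n$ steps from $\mS$ that start at the origin and remain in $\mathbb{N}^2$, and put $S(t)=\sum_n S_nt^n$. Section~\ref{sec:series} obtains a series for $S(t)$. Section~\ref{sec:main} deduces that $S(t)$ is not D-finite (Theorem~\ref{thm:main}), which is the main theorem of~\cite{MeMi14}. We do not revisit the asymptotic and algorithmic results of that paper.

\section{A series for the generating function}\label{sec:series}
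Everything in this section also holds for the reflections of the five models in the diagonal, that is, with $a$ and $b$ exchanged. We use the variable $z=1/t$, and write $\bH=\{z:\im z>0\}$.

\subsection{The kernel as a conic}
Let $S_{x,y}(t)$ be the generating function in which a walk of length $n$ ending at $(i,j)$ has weight $x^iy^jt^n$. It converges absolutely for $|x|,|y|\leq1$ and $|t|<1/5$. Any step may be appended to a walk, except ${\sf SE}$ on the $x$-axis and ${\sf NW}$ on the $y$-axis. Hence
\begin{equation}\label{eq:fund}
\bigl(xy-t(x^2+y^2+ax^2y+bxy^2+cx^2y^2)\bigr)S_{x,y}(t)=xy-f(x)-g(y),
\end{equation}
where $f(x)=tx^2S_{x,0}(t)$ and $g(y)=ty^2S_{0,y}(t)$. The first factor, called the kernel, vanishes at $(x,y)=(1/u,1/v)$ exactly when
\begin{equation}\label{eq:conic}
u^2+v^2-zuv+bu+av+c=0.
\end{equation}
We start at $u=1$, and alternately exchange the two roots in $v$ and the two roots in $u$. Explicitly, set
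\[
\Delta=(z-a)^2-4(1+b+c),\qquad u_0=1,\qquad u_{\pm1}=\frac{z-a\pm\sqrt\Delta}{2},
\]
and define $u_n$ for all $n\in\bZ$ by
\begin{equation}\label{eq:rec}
u_{n+1}+u_{n-1}=\begin{cases} zu_n-a & \text{for $n$ even},\\ zu_n-b & \text{for $n$ odd}.\end{cases}
\end{equation}
On $\bH$ we take the holomorphic branch with $\sqrt\Delta\sim z$ at infinity, unless stated otherwise. Since~\eqref{eq:rec} is symmetric under $n\mapsto-n$, \emph{changing the sign of $\sqrt\Delta$ changes $u_n$ into $u_{-n}$}.

By induction and the formula for the sum of the roots of a quadratic, $u_{2k-1}$ and $u_{2k+1}$ are the two roots $v$ of~\eqref{eq:conic} at $u=u_{2k}$. The formula for their product gives
\begin{equation}\label{eq:P}
u_{2k-1}u_{2k}u_{2k+1}=P(u_{2k}),\qquad\text{where } P(u)=u(u^2+bu+c).
\end{equation}

\subsection{The telescoping sum}
Let $z\in\bH$ be large. Then $|u_1|\geq2$, and~\eqref{eq:rec} gives inductively $|u_{n+1}|\geq(|z|-2)|u_n|\geq2|u_n|$ for $n\geq1$. In particular, neither the algebraic function $u_n$ nor its conjugate $u_{-n}$ is identically zero. We may therefore define, for all $n,k\in\bZ$,
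\[
p_n=\frac1{u_nu_{n+1}},\qquad T_k=p_{2k-1}-p_{2k}=\frac{u_{2k+1}-u_{2k-1}}{P(u_{2k})}.
\]
For $k\geq0$, substitute $(1/u_{2k},1/u_{2k+1})$ and $(1/u_{2k+2},1/u_{2k+1})$ into~\eqref{eq:fund} and subtract. This gives
\[
f(1/u_{2k})-f(1/u_{2k+2})=p_{2k}-p_{2k+1}.
\]
Summing over $k$, and using $f(0)=0$, we find that $f(1)$ equals
\begin{equation}\label{eq:F}
F(z)=\sum_{n\geq0}(-1)^np_n=p_0-\sum_{k\geq1}T_k.
\end{equation}
By reflection, $g(1)$ equals the series $G(z)$ obtained from $F(z)$ by exchanging $a$ and $b$. Setting $x=y=1$ in~\eqref{eq:fund}, we obtain for large $z\in\bH$
\begin{equation}\label{eq:Phi}
\Phi(z):=1-\bigl(1-|\mS|/z\bigr)S(1/z)=F(z)+G(z).
\end{equation}

\subsection{A closed form for the terms}
On $\Omega=\bC\setminus[-2,2]$, write $z=q+q^{-1}$ with $|q|>1$. Adding and subtracting the instances $n=2k\pm1$ of~\eqref{eq:rec}, and using the instance $n=2k$, we get
\[
u_{2k+2}+u_{2k-2}=(z^2-2)u_{2k}-(az+2b),\qquad u_{2k+2}-u_{2k-2}=z(u_{2k+1}-u_{2k-1}).
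\]
Since $z^2-2=q^2+q^{-2}$, it follows that for all $k\in\bZ$
\begin{equation}\label{eq:closed}
u_{2k}=\gamma+\alpha q^{2k}+\beta q^{-2k},\qquad
u_{2k+1}-u_{2k-1}=(q-q^{-1})\bigl(\alpha q^{2k}-\beta q^{-2k}\bigr).
\end{equation}
Here $\gamma$ is the constant solution of the first recurrence, and $\alpha,\beta$ are determined by the case $k=0$:
\begin{equation}\label{eq:abg}
\gamma=\frac{az+2b}{z^2-4},\qquad \alpha+\beta=1-\gamma,\qquad \alpha-\beta=\frac{\sqrt\Delta}{q-q^{-1}}.
\end{equation}
Thus $4\alpha\beta=(1-\gamma)^2-\Delta/(z^2-4)$, which expands to
\begin{equation}\label{eq:product}
(z^2-4)^2\alpha\beta=c(z^2-4)+abz+a^2+b^2.
\end{equation}
For $\mA,\dots,\mE$ the right side is $z^2-4$, $z+2$, $(z+2)(z-1)$, $1$ and $z^2-3$, respectively. So $\alpha\beta$ has no zero in~$\Omega$.

\begin{lemma}\label{lem:conv}
Let $U\subset\Omega$ be a simply connected domain containing no zero of $\Delta$. For either branch of $\sqrt\Delta$ on $U$, the series $F=p_0-\sum_{k\geq1}T_k$ and
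\begin{equation}\label{eq:H}
H=\sum_{k\in\bZ}T_k=(q-q^{-1})\sum_{k\in\bZ}\frac{\alpha q^{2k}-\beta q^{-2k}}{P(\gamma+\alpha q^{2k}+\beta q^{-2k})}
\end{equation}
define meromorphic functions on $U$.
\end{lemma}
\begin{proof}
Each term is meromorphic. On a compact subset of $U$, the quantities $|\alpha|$, $|\beta|$ and $|q|-1$ are bounded away from zero. As $P$ is cubic, for large $|k|$ the term $T_k$ has no pole there and is uniformly $O(|q|^{-4|k|})$.
\end{proof}

In particular $F$, $G$ and $H$ are meromorphic on $\bH$, and~\eqref{eq:Phi} continues $\Phi$ meromorphically to $\bH$.

\section{None of the five generating functions is D-finite}\label{sec:main}
The proof has four steps.
\begin{description}
\item[Step 1] Show that two branches of $\Phi$ differ by $H$ or by $2H$;
\item[Step 2] Check that $H$ is not identically zero;
\item[Step 3] Show that sums of the form~\eqref{eq:H} tend to $0$ or $\infty$ along a curve ending at a root of unity;
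\item[Step 4] Deduce that $H$ has a natural boundary, and that $S(t)$ is not D-finite.
\end{description}

\subsection{Step 1: A turn around the branch point}
Let $z_*=a+2\sqrt{1+b+c}$ be the larger zero of $\Delta$. In all five models $b+c\geq1$, so $z_*>2$ and $z_*\in\Omega$.

\begin{lemma}\label{lem:turn}
Continuing $\Phi$ from $\bH$ once around a small circle centred at $z_*$ yields $\Phi+2H$ if $a=b$, and $\Phi+H$ otherwise.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conv} we can continue $F$ term by term. The turn changes the sign of $\sqrt\Delta$, so it sends $p_n$ to $p_{-n-1}$ and $T_k$ to $-T_{-k}$. Therefore $F$ becomes
\[
p_{-1}+\sum_{k\leq-1}T_k=p_0+\sum_{k\leq0}T_k=F+H.
\]
If $a=b$, then $\Phi=2F$. Otherwise $(a,b)=(0,1)$, and $z_*=2\sqrt{2+c}$ differs from the zeros $1\pm2\sqrt{1+c}$ of the discriminant of the reflected model. Then $G$ is meromorphic on a full disc around $z_*$ by Lemma~\ref{lem:conv}, and the turn leaves it unchanged.
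\end{proof}

\subsection{Step 2: The difference of the branches is not zero}
A single evaluation suffices. The first estimate below is the alternating series bound that~\cite{MiRe09,MeMi14} use at the dominant pole.

\begin{lemma}\label{lem:nonzero}
The function $H$ is not identically zero on $\bH$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conv}, the series $H$ continues across $(z_*,\infty)$, where $\sqrt\Delta>0$. For real $z\geq3$, the recurrence~\eqref{eq:rec} shows that if $u_n\geq1$ and $u_n>u_{n-1}$, then $u_{n+1}\geq3u_n-u_{n-1}-1>u_n$. The same holds in the direction of decreasing $n$. In both cases below, the two tails of $H=\sum_{n\in\bZ}(-1)^{n+1}p_n$ are therefore alternating series whose terms decrease strictly in size.

For $\mS\neq\mD$, take $z=|\mS|$. Then $(u_1,u_0,u_{-1},u_{-2})=(1+b+c,\,1,\,1,\,1+a+c)$, and the two outer entries are at least $2$. Hence
\[
H>p_{-1}-p_0-p_{-2}\geq1-\tfrac12-\tfrac12=0.
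\]
For $\mS=\mD$, take $z=9/2$. Then $(u_1,u_0,\dots,u_{-5})=(4,1,\frac12,\frac14,\frac58,\frac{25}{16},\frac{205}{32})$. The tails $n\geq0$ and $n\leq-6$ have negative sums, so
\[
H<p_{-1}-p_{-2}+p_{-3}-p_{-4}+p_{-5}=2-8+\tfrac{32}{5}-\tfrac{128}{125}+\tfrac{512}{5125}<0.\qedhere
\]
\end{proof}

\subsection{Step 3: Riemann sums at a root of unity}
When $q^{2N}$ is close to $1$, the points $u_{2k}$ with $k$ in a fixed class modulo $N$ are closely spaced along a curve that comes from infinity and returns there. Up to a factor, the corresponding part of~\eqref{eq:H} is a Riemann sum for $\int du/P(u)$ along this curve. A small deformation of the curve does not change the integral. The next lemma makes this precise.

\begin{lemma}\label{lem:trap}
Let $P$ be a cubic polynomial, let $\zeta$ be a root of unity, and let $\alpha,\beta,\gamma$ be holomorphic functions of $q$ near $\zeta$. Suppose that at $q=\zeta$ we have $\alpha\beta\neq0$, and that no denominator of
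\[
\Sigma(q)=\sum_{k\in\bZ}\frac{\alpha q^{2k}-\beta q^{-2k}}{P(\gamma+\alpha q^{2k}+\beta q^{-2k})}
\]
vanishes there. Then $\Sigma(q)$ tends to $0$ or to $\infty$ as $q\to\zeta$ along some curve in $|q|>1$.
\end{lemma}
\begin{proof}
Fix $N\geq1$ with $\zeta^{2N}=1$. At $q=\zeta$, the $N$ entire functions
\[
\xi\mapsto P(\gamma+\alpha q^{2j}e^{\xi}+\beta q^{-2j}e^{-\xi}),\qquad 0\leq j<N,
\]
are non-zero at $\xi=0$. They have countably many zeros, so we can choose $\lambda$ with real part $1$ such that the line $\lambda\bR$ contains none of them. For $s\in\bR$, put
\[
W_j(s,q)=\gamma+\alpha q^{2j}e^{\lambda s}+\beta q^{-2j}e^{-\lambda s},\qquad
\varphi=\sum_{j=0}^{N-1}\frac{\partial_sW_j}{P(W_j)},\qquad
\psi=\sum_{j=0}^{N-1}\frac{\partial_qW_j}{P(W_j)}.
\]

We first bound these functions. At $q=\zeta$, the function $e^{-3|s|}|P(W_j)|$ is continuous and positive on $\bR$, and it has positive limits at $\pm\infty$ because $\alpha\beta\neq0$. So it is bounded away from zero. This remains true uniformly for $q$ in a small disc around $\zeta$, since $P(W_j)$ is a linear combination of the $e^{l\lambda s}$, $-3\leq l\leq3$, with coefficients continuous in $q$. On that disc, $W_j$ and each of its partial derivatives are $O(e^{|s|})$. Hence $\varphi$, $\psi$ and each of their partial derivatives are $O(e^{-2|s|})$, uniformly in $q$.

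Next, $\partial_q\varphi=\partial_s\psi$, and so
\[
\frac{d}{dq}\int_\bR\varphi\,ds=\int_\bR\partial_s\psi\,ds=0.
\]
Thus $I=\int_\bR\varphi(s,q)\,ds$ does not depend on $q$.

Finally, let $q=\zeta e^{\lambda h/(2N)}$ with $h>0$ small, so that $|q|>1$ and $q^{2N}=e^{\lambda h}$. Writing $k=j+Nm$ shows that $\lambda\Sigma(q)=\sum_{m\in\bZ}\varphi(mh,q)$. The trapezoidal rule, in the form
\[
\frac h2\bigl(\eta(0)+\eta(h)\bigr)-\int_0^h\eta(s)\,ds=\frac12\int_0^hs(h-s)\,\eta''(s)\,ds
\]
given by two integrations by parts, applies on each interval $[mh,(m+1)h]$. Summing over $m$ yields
\[
\bigl|\lambda h\,\Sigma(q)-I\bigr|\leq\frac{h^2}{8}\int_\bR|\partial_s^2\varphi|\,ds=O(h^2).
\]
As $h\to0$, the sum $\Sigma(q)$ therefore tends to $0$ if $I=0$, and to $\infty$ otherwise.
\end{proof}

\subsection{Step 4: A natural boundary}

\begin{prop}\label{prop:boundary}
The function $H$ cannot be continued holomorphically from $\bH$ to a neighbourhood of any point of $(0,2)$.
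\end{prop}
\begin{proof}
Consider the points $z_0=2\cos\theta$, where $\theta=\pi r/2^m\in(0,\pi/2)$ with $r$ odd. They are dense in $(0,2)$. Near $\zeta=e^{i\theta}$, the map $q\mapsto z=q+q^{-1}$ is conformal and sends $|q|>1$ into $\bH$. Since $\Delta<0$ on $(0,2)$, the functions $\alpha,\beta,\gamma$ of~\eqref{eq:abg} extend holomorphically to $q=\zeta$, and~\eqref{eq:closed} holds there by continuity.

We check the hypotheses of Lemma~\ref{lem:trap}. As $z_0\notin\{1,\sqrt3\}$, Equation~\eqref{eq:product} gives $\alpha\beta\neq0$. By~\eqref{eq:P}, it remains to see that no $u_n$ vanishes at $z_0$. Taking imaginary parts in~\eqref{eq:rec}, and using $u_0=1$, we get
\[
\im u_n=\frac{\sin n\theta}{\sin\theta}\,\im u_1\qquad(n\in\bZ),
\]
and $\im u_1\neq0$ because $\Delta<0$. So $u_n=0$ would force $n\theta\in\pi\bZ$. Then $n$ is even and $\zeta^n=\pm1$, and~\eqref{eq:closed} gives $u_n=\gamma\pm(1-\gamma)$, which is $1$ or $2\gamma-1$. Neither is zero, since $\gamma\leq0$ on $(0,2)$.

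By Lemma~\ref{lem:trap}, $H$ tends to $0$ or $\infty$ along a curve in $\bH$ ending at $z_0$. A holomorphic continuation of $H$ to a disc centred on $(0,2)$ would therefore vanish at every $z_0$ in that disc. It would then vanish identically, contrary to Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{theorem}\label{thm:main}
For each $\mS\in\{\mA,\mB,\mC,\mD,\mE\}$, the length generating function $S(t)$ is not D-finite.
\end{theorem}
\begin{proof}
Suppose that it is. Sums and products of D-finite series are D-finite~\cite{Stan80}, so $1-(1-|\mS|t)S(t)$ is D-finite too. Changing the variable to $z=1/t$, we obtain a non-zero linear differential operator $L$ with coefficients in $\bC[z]$ such that $L\Phi=0$. This identity persists under continuation, so $LH=0$ on $\bH$ by Lemma~\ref{lem:turn}.

Choose a disc centred on $(0,2)$ in which the leading coefficient of $L$ has no zero. By the existence theorem for linear differential equations, every local solution of $Ly=0$ in this disc extends holomorphically to the whole disc. Applied to $H$, this contradicts Proposition~\ref{prop:boundary}.
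\end{proof}

\section{Conclusion}
The earlier proofs obtain non-D-finiteness from an infinite set of singularities, and that information is not lost here. By Lemma~\ref{lem:turn} and Proposition~\ref{prop:boundary}, every real $t>1/2$ is a singular point of at least one of two fixed branches of $S(t)$. Moreover, since the turn sends $F$ to $F+H$, the same proof shows that the series $S_{1,0}(t)$, which counts walks ending on the $x$-axis, is not D-finite.

Lemma~\ref{lem:trap} makes no reference to walks. It would be interesting to know whether a variant applies to other series produced by the iterated kernel method, such as those for partially directed paths in a wedge~\cite{JaPrRe08}.

\end{document}
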